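# Exact Clock-Driven Engines with Energy Bounded from Below

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal quantum clock can drive a thermal engine exactly through a time-independent Hamiltonian, but its energy is unbounded below. We determine what can be done exactly, at all times after a deadline, when the Hamiltonian is bounded below. An energy-conserving channel can be implemented if and only if the identity lies in the span of its Kraus operators. With a weight, the implementable channels are those whose Kraus span contains the identity and is invariant under free evolution. We also find the least mean energy with which any nontrivial gate can be performed in time $\tau$ with error $\lambda\to0$. It is $\ln(1/\lambda)/\pi\tau$ to leading order if the machine acts at once, and twice that if it must first wait for a long time. Finally, a machine with Hamiltonian bounded below can take any state exactly to any full-rank state, extracting work arbitrarily close to the drop in free energy.

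---

Thermodynamic protocols for small systems are usually written as unitaries applied by an outside agent. Malabarba, Short and Kammerlander [1] replaced the agent with a clock whose Hamiltonian is its momentum. That clock implements any energy-conserving unitary exactly. Together with a weight [2,3], it approximates any state transformation at nearly optimal work. They asked whether similar results hold for a Hamiltonian that is bounded below.

The answers so far are approximate or negative. Woods, Silva and Oppenheim [4] built a finite clock whose errors fall rapidly with its dimension. Woods and Horodecki [5] showed that these errors carry a vanishing thermodynamic cost, and ruled out ideal control when the dynamics is analytic in time. Miyadera [6] used Hegerfeldt's theorem [7] to show that a clock with energy bounded below cannot keep an interaction exactly off and then turn it on. Cepollaro et al. [8] obtain exact control with a bounded spectrum, but only at a discrete set of times.

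We first characterize the channels that a machine with energy bounded below can implement exactly and then hold forever. They include no nontrivial unitary, but they are dense among the energy-conserving channels.

Next, we find the optimal trade-off between error and mean energy for every gate. The closest earlier result concerns the survival probability of a state with mean energy $E$. It cannot stay below $e^{-\pi E\tau}$ at all times after $\tau$ [9], and Chen and Wong [10] recently proved this exponent sharp. We show that the same exponent governs every gate that acts at once, however small its rotation angle. For a gate that must first wait for a long time, we prove that the optimal error is much larger, namely $e^{-\pi E\tau/2}$ to leading order in the exponent.

We then add the weight and characterize the implementable channels again. Finally, we apply the construction to work extraction. The final state is now exact, whereas in [1] it was in general approximate even with the ideal clock.

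## The Clock

We set $\hbar=1$. As in [1], the Hilbert space is $e\otimes c$, for an engine and a clock, and
$$H=H_e+G,\qquad G=H_c+H^{\rm int}.$$

**Assumption.** The initial state is $\rho_e\otimes|\chi\rangle\langle\chi|$. The operator $G$ is self-adjoint, commutes with $H_e$, and is bounded below.

We call the pair $(G,\chi)$ a *machine*. Mixed clock states are covered by purifying them with a register that has zero Hamiltonian. We normalize $\inf\operatorname{spec}G=0$ and define the machine's energy as
$$E=\sup_{\|\psi\|=1}\langle\psi\otimes\chi|G|\psi\otimes\chi\rangle .$$
The engine's state at time $t$ is $e^{-iH_et}\Phi_t(\rho_e)e^{iH_et}$, where
$$\Phi_t(\rho)=\operatorname{Tr}_c[J_t\rho J_t^\dagger],\qquad J_t\psi=e^{-iGt}(\psi\otimes\chi).$$
We write $\mathcal K(\Phi)$ for the span of the Kraus operators of a channel $\Phi$. It corresponds to the support of the Choi matrix.

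Hegerfeldt's argument [7] gives the following fact.

**(H)** *A finite sum of matrix elements of $e^{-iGt}$ that vanishes on a time interval vanishes for all $t$.*

Indeed, such a sum is holomorphic for $\operatorname{Im}t<0$ and continuous up to the real axis, so Schwarz reflection applies. This forbids a probability from becoming exactly zero and staying there. It does not forbid a probability from becoming exactly constant. Related observations have been made for quantum fields [11] and for dephasing [12].

Our machines are built as follows. Take $H_c$ with $\inf\operatorname{spec}H_c=0$ and a *pointer*, meaning orthogonal projectors $\Pi_0,\dots,\Pi_m$ on the clock that sum to $1$ and satisfy $\Pi_0\chi=\chi$. Given energy-conserving unitaries $U_0=1,U_1,\dots,U_m$, set
$$D=\sum_jU_j\otimes\Pi_j,\qquad G=DH_cD^\dagger. \tag{1}$$
This is the change of frame familiar from circuit Hamiltonians [13]. Write $\chi_t=e^{-iH_ct}\chi$. Since $D^\dagger$ fixes $\psi\otimes\chi$, we have $E=\langle\chi|H_c|\chi\rangle$ and $J_t=\sum_jU_j\otimes\Pi_j\chi_t$. Hence
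$$\Phi_t(\rho)=\sum_jp_j(t)\,U_j\rho U_j^\dagger,\qquad p_j(t)=\|\Pi_j\chi_t\|^2. \tag{2}$$

Call a bounded operator *regular* if it and its adjoint preserve the domain of $H_c$ and have bounded commutators with $H_c$. Regular operators form a $*$-algebra. If the pointer is regular, then $H^{\rm int}=[D,H_c]D^\dagger$ is bounded.

### Energy-conserving Channels

**Theorem 1.** *For a channel $\Phi$ on a finite-dimensional engine, the following are equivalent.*

*(a) Some machine has $\Phi_t=\Phi$ throughout a time interval.*

*(b) $\mathcal K(\Phi)$ contains the identity, and all its elements commute with $H_e$.*

*(c) For every $\tau>0$, some machine with bounded $H^{\rm int}$ and finite $E$ has $\Phi_t=\Phi$ for all $t\ge\tau$.*

*Proof.* Clearly (c) implies (a).

Assume (a). For $t$ in the interval, $\mathcal K(\Phi)$ consists of the operators $\langle\beta|J_t$, with $\beta$ a clock vector. These commute with $H_e$. One of them is
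$$K(t)=\langle\chi|J_t=J_0^\dagger J_t .$$
If $B$ is orthogonal to $\mathcal K(\Phi)$, then $\operatorname{Tr}[B^\dagger K(t)]$ vanishes on the interval, and by (H) also at $t=0$. So $K(0)=1$ belongs to $\mathcal K(\Phi)$.

Assume (b). The Choi matrix of $\Phi$ dominates a small multiple of that of the identity channel. Thus
$$\Phi=\lambda\,{\rm id}+(1-\lambda)\Phi'$$
for some $\lambda\in(0,1)$ and some channel $\Phi'$ with $\mathcal K(\Phi')\subseteq\mathcal K(\Phi)$. Dilate $\Phi'$ within each eigenspace of $H_e$. This gives a unitary $U_1$, commuting with $H_e$, on the engine and a finite ancilla with zero Hamiltonian. We count the ancilla as part of the clock. By the computation leading to (2), it suffices to find a two-outcome pointer with $p_0(t)=\lambda$ for $t\ge\tau$.

Take a bosonic field with $H_c=\int_0^\infty\omega\,a_\omega^\dagger a_\omega\,d\omega$. Let $\chi$ be a coherent state with amplitude $\alpha$, where
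$$|\alpha(\omega)|^2\propto\frac{\sin^4(\omega\tau/4)}{\omega^4},\qquad \int_0^\infty|\alpha|^2d\omega=\tfrac12\ln\frac1\lambda .$$
Since $\int\omega^2|\alpha|^2d\omega<\infty$, the state $\chi$ is in the domain of $H_c$. So $E$ is finite and $\Pi_0=|\chi\rangle\langle\chi|$ is regular. The overlap formula for coherent states gives
$$p_0(t)=\exp\Big[-2\int_0^\infty(1-\cos\omega t)\,|\alpha(\omega)|^2\,d\omega\Big].$$
The even extension of $|\alpha|^2$ is proportional to the Fourier transform of the fourfold convolution of the indicator of $[-\tau/4,\tau/4]$. The cosine term therefore integrates to zero for $t\ge\tau$, leaving $p_0(t)=\lambda$. ∎

In particular, no nontrivial unitary $U$ can be held exactly, while for energy-conserving $U$ the channel
$$\rho\mapsto(1-\lambda)\,U\rho U^\dagger+\lambda\rho \tag{3}$$
can be held for every $\lambda\in(0,1)$. The clock must be infinite-dimensional. If $G$ is bounded, then $\Phi_t$ is entire in $t$, so only the identity channel can be held.

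### Energy Cost of a Gate

Let the engine have dimension $d$. We define the error of a channel with Kraus operators $K_i$, relative to a unitary $U$, as the entanglement infidelity $1-\sum_i|\operatorname{Tr}U^\dagger K_i|^2/d^2$.

Given a delay $t_1\ge0$, we require the error of $\Phi_t$ to be at most $\lambda$ relative to the identity for $0\le t\le t_1$, and at most $\lambda$ relative to $U$ for $t\ge t_1+\tau$. Let $E_{\min}$ be the infimum of $E$ over all machines that meet this requirement.

**Theorem 2.** *Fix an energy-conserving unitary $U$ that is not a multiple of the identity, and let $L=\ln(1/\lambda)$. As $\lambda\to0$,*
$$\tau E_{\min}=\begin{cases}\dfrac{L}{\pi}+O(L^{1/2}), & t_1=0,\\[3mm] \dfrac{2L}{\pi}+O(L^{5/7}), & \text{uniformly in } t_1\ge\tau L^{2/7}.\end{cases}$$
*Both estimates are achieved by machines with bounded $H^{\rm int}$ for which $\Phi_t$ equals (3) exactly at all $t\ge t_1+\tau$.*

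The lower bounds, proved in the Appendix, apply to arbitrary machines, including approximate ones. Exactness therefore costs nothing at leading order. The upper bounds follow from the next lemma, also proved there. We write $\mathbf e_j$ for the probability vector concentrated on outcome $j$.

**Lemma 1 (switch).** *Fix $m\ge1$ and $\gamma>0$, let $\eta>0$ be sufficiently small, and put $L=\ln(1/\eta)$. Let $r^\pm$ be probability vectors on $\{0,\dots,m\}$ with all entries at least $\gamma$. For any $\tau>0$ and $t_1\ge0$ there is a clock with a regular pointer such that:*

1. *for $0\le t\le t_1$, $p(t)$ lies on the segment from $\mathbf e_0$ to $(1-\eta)\mathbf e_0+\eta r^-$;*
2. *for $t\ge t_1+\tau$, $p(t)=(1-\eta)\mathbf e_1+\eta r^+$;*
3. *$\tau E\le2L/\pi+O(\sqrt L)$ uniformly in $t_1$, and $\tau E\le L/\pi+O(\sqrt L)$ if $t_1=0$.*

For Theorem 2, take $m=1$, $U_1=U$, $r^\pm=(\frac12,\frac12)$ and $\eta=2\lambda$.

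## The Weight

To allow changes of energy, let $e=s\otimes w$. The system $s$ is finite-dimensional, with $\min\operatorname{spec}H_s=0$. The weight has $H_w=X_w$ and starts uncorrelated with the system. Following [1], we also require $G$ to commute with the weight's momentum $P_w$.

The unitary $S=e^{iH_sP_w}$ satisfies $SX_wS^\dagger=H_e$ and commutes with $P_w$. Hence $S^\dagger GS$ commutes with both $X_w$ and $P_w$, and so acts trivially on the weight. The admissible generators are therefore exactly
$$G=SG_0S^\dagger,$$
where $G_0$ acts on $s\otimes c$ and is bounded below. It need not commute with $H_s$.

Let $\Phi_t^0$ be the channel generated by $G_0$, and let $\mu$ be the weight's initial momentum density. Apart from free evolution, the system undergoes
$$\Phi^s_t=\int\mu(p)\,\mathcal T_p(\Phi^0_t)\,dp=:\mathcal T_\mu(\Phi_t^0), \tag{4}$$
where $\mathcal T_p$ replaces each Kraus operator $K$ by $e^{ipH_s}Ke^{-ipH_s}$.

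In our constructions the weight's wave function is a fixed smooth function supported in $[1,2]$, dilated by a large factor. As this factor grows, $\mu$ concentrates at $p=0$. The support is bounded and eventually lies above $\|H_s\|$.

Such a weight can be given a floor, as in [3]. The spectral subspace $H_e\ge\|H_s\|$ is invariant, contains the initial state, and lies within $X_w\ge0$. We may thus set $H^{\rm int}=0$ on its complement and delete the negative heights without changing the evolution. After this step the whole Hamiltonian $H$ is bounded below.

### Arbitrary Transformations

**Theorem 3.** *For a channel $\Phi$ on $s$, the following are equivalent.*

*(a) Some machine and weight state give $\Phi^s_t=\Phi$ throughout a time interval.*

*(b) $\mathcal K(\Phi)$ contains the identity and is invariant under $K\mapsto e^{ipH_s}Ke^{-ipH_s}$ for all real $p$.*

*(c) For every $\tau>0$, some machine with bounded $H^{\rm int}$ and finite $E$, and a weight as above, give $\Phi^s_t=\Phi$ for all $t\ge\tau$.*

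*Proof.* Clearly (c) implies (a).

Assume (a), and fix $t$ in the interval. By (4), $B$ is orthogonal to $\mathcal K(\Phi)$ exactly when
$$\operatorname{Tr}[B^\dagger e^{ipH_s}Ke^{-ipH_s}]=0$$
for all $K\in\mathcal K(\Phi^0_t)$ and $\mu$-almost all $p$. The trace is analytic in $p$ and $\mu$ is a density, so this is equivalent to vanishing for all $p$. Thus $\mathcal K(\Phi)$ is invariant and contains $\mathcal K(\Phi_t^0)$. This holds throughout the interval, so (H) gives $1\in\mathcal K(\Phi)$ as before.

Assume (b), and let $\{B_i\}$ be a basis of $\mathcal K(\Phi)$. Consider the finite-dimensional real space of maps $\rho\mapsto\sum_{ij}\Gamma_{ij}B_i\rho B_j^\dagger$ with $\Gamma$ Hermitian. The matrix $\Gamma$ of $\Phi$ is positive definite.

By invariance, $\mathcal T_\mu$ acts on this space, and it tends to the identity as $\mu$ concentrates. It is therefore eventually invertible. It maps the affine subspace of trace-preserving maps into itself, and hence onto itself.

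For a sufficiently concentrated $\mu$, the map $\Phi^0=\mathcal T_\mu^{-1}(\Phi)$ is thus trace preserving and has positive definite $\Gamma$. It is a channel with $\mathcal K(\Phi^0)=\mathcal K(\Phi)\ni1$. Theorem 1, applied with zero engine Hamiltonian, supplies $G_0$. ∎

For example, any unitary mixed with an arbitrarily small amount of depolarizing noise satisfies (b). The dephasing caused by the weight, which is the error in [1], is cancelled in advance by the choice of $\Phi^0$.

## Work Cost of Transformations

We now split the system as $s=u\otimes b$, a working subsystem and a finite bath. The bath starts in its Gibbs state at temperature $T$, uncorrelated with everything else. The work $W$ is the increase in $\langle H_w\rangle$, and the free energy is $F(\rho)=\operatorname{Tr}[H_u\rho]-T\,\mathsf S(\rho)$, with $\mathsf S$ the von Neumann entropy. We use the machines (1) with $U_j=SV_jS^\dagger$, where each $V_j$ is a unitary on $u\otimes b$ and $V_0=1$.

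### First and Second Laws

Both $H_e$ and $G$ are conserved. Hence $\Delta\langle H_u\rangle+\Delta\langle H_b\rangle+W=0$, and none of the work comes from the clock or the interaction.

By (2) and (4), $u\otimes b$ undergoes a mixture of unitaries at every time, so the argument of [1] applies. The entropy of $u\otimes b$ cannot fall, and subadditivity gives $\Delta\mathsf S_u+\Delta\mathsf S_b\ge0$. The Gibbs state minimizes free energy, so $\Delta\langle H_b\rangle\ge T\Delta\mathsf S_b$. Therefore
$$W\le-\Delta F_u .$$
Both laws hold without error terms, at all times and for every initial state of $u$.

### Optimal Transformations

We use the following result from [1], which builds on [2].

**(P)** *For any state $\rho$ of $u$, any full-rank $\sigma$ and any $\epsilon>0$, there is a finite bath and a unitary on $u\otimes b$ that takes the state of $u$ from $\rho$ to $\sigma$ and raises $\langle H_u+H_b\rangle$ by at most $F(\sigma)-F(\rho)+\epsilon$.*

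States of $u$ are written below in the frame rotating with $H_u$.

**Theorem 4.** *Let $\rho$ and $\sigma$ be states of $u$, with $\sigma$ of full rank. Let $\tau>0$ and $t_1\ge0$, with $t_1=0$ unless $\rho$ also has full rank. For every sufficiently small $\epsilon>0$ there is a machine, with total Hamiltonian bounded below and bounded $H^{\rm int}$, such that:*

1. *the state of $u$ is exactly $\rho$ for $0\le t\le t_1$, and exactly $\sigma$ for $t\ge t_1+\tau$;*
2. *for $t\ge t_1+\tau$ the work is constant, and $W\ge F(\rho)-F(\sigma)-\epsilon$;*
3. *at those times the clock has entropy at most $\epsilon$, and fidelity at least $1-\epsilon$ with $\chi_t$;*
4. *$\tau E\le\frac2\pi\ln\frac1\epsilon+O\big(\sqrt{\ln(1/\epsilon)}\big)$.*

*Proof.* We treat full-rank $\rho$. Otherwise $t_1=0$, and we omit the ball around $\rho$ below and take $r^-$ uniform. Distances are in trace norm, within the Hermitian matrices of unit trace.

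Choose full-rank states $\sigma_2,\dots,\sigma_m$ whose convex hull contains the balls of some radius $3\kappa>0$ around $\rho$ and $\sigma$. By (P), fix unitaries $V_2,\dots,V_m$, each with its own bath, that take $\rho$ to these states. These choices do not depend on $\epsilon$.

Put $\eta=\epsilon/\ln^2(1/\epsilon)$. By (P), choose $V_1$, with a further bath, taking $\rho$ to $\sigma$ with excess energy at most $\epsilon/3$. Let $\sigma_j'$ and $w_j$ be the state of $u$ and the work actually produced by $U_j=SV_jS^\dagger$. Thus $\sigma'_0=\rho$ and $w_0=0$. For a sufficiently concentrated $\mu$,
$$\|\sigma_1'-\sigma\|_1\le\kappa\eta,\qquad w_1\ge F(\rho)-F(\sigma)-\frac\epsilon2,\qquad \|\sigma'_j-\sigma_j\|_1\le\kappa\quad(j\ge2).$$
For $j\ge2$, $|w_j|$ is bounded independently of $\epsilon$, because $V_j$ acts on a fixed finite system.

Comparing support functions shows that the convex hull of the $\sigma_j'$ contains the balls of radius $2\kappa$ around $\rho$ and $\sigma$. Let $\bar\sigma$ be the average of $\sigma'_0,\dots,\sigma'_m$. If $\omega$ is within $\kappa$ of $\rho$ or $\sigma$, then $\omega+\frac\kappa2(\omega-\bar\sigma)$ lies in this hull. Solving for $\omega$ expresses it as a convex combination $\sum_jr_j\sigma'_j$ with
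$$r_j\ge\gamma:=\frac{\kappa}{(2+\kappa)(m+1)} .$$
Let $r^-$ represent $\rho$ in this way, and let $r^+$ represent $\sigma+\frac{1-\eta}{\eta}(\sigma-\sigma_1')$.

Now apply Lemma 1. The state of $u$ is $\sum_jp_j(t)\sigma'_j$. It equals $\rho$ for $t\le t_1$, and for $t\ge t_1+\tau$ it equals
$$(1-\eta)\sigma_1'+\eta\sigma+(1-\eta)(\sigma-\sigma_1')=\sigma .$$
The final work is $\sum_jp_jw_j\ge F(\rho)-F(\sigma)-\epsilon/2-O(\eta)$, which proves item 2.

Pinching the clock's state with the pointer gives a state with eigenvalues $p_j$. The clock's entropy is therefore at most the Shannon entropy of $p$, which is $O(\eta\ln(1/\eta))$. For a pure engine input $\psi$, the clock's fidelity with $\chi_t$ is $\|\sum_jp_jU_j\psi\|^2\ge(1-2\eta)^2$, and mixed inputs follow by averaging. This proves item 3. Item 4 is the energy bound of Lemma 1. ∎

The rank conditions cannot be dropped. Suppose any machine holds $u$ in the state $\sigma$ on an interval, and let $\Pi$ project onto $\ker\sigma$. Then $\Pi e^{-iGt}\Psi=0$ on that interval for every $\Psi$ in the support of the initial total state. By (H) this also holds at $t=0$, so $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$. An exact waiting period gives the reverse inclusion in the same way. From a full-rank state, the states that can be reached and held exactly are therefore precisely those of full rank.

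## Discussion

The question raised in [1] has a different answer for unitaries and for thermodynamics. Bounding the energy from below rules out every nontrivial exact unitary. It leaves intact all transitions between full-rank states, together with their optimal work. The clock energy that suffices is logarithmic in the work deficit, and it is not consumed. The Appendix also shows that a single clock of this energy can drive any finite number of engines at separately chosen times.

Our machines are weaker than the ideal clock in three respects. They need a prescribed initial clock state, and our proof of the second law uses that state. They leave a small correlation between the clock and the engine. Their interactions are bounded but are not local in the clock's position.

It remains open whether exact control is possible with local interactions. We also do not know the optimal constant in Theorem 2 when $t_1/\tau$ is fixed and positive.

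# Appendix

## Lower Bounds on the Energy

We use two standard facts [14]. The logarithm of the norm of a holomorphic vector-valued function is subharmonic. The maximum principle for a subharmonic function that is bounded above allows finitely many exceptional boundary points.

Let $\omega_b(x,y)$ be the harmonic measure of the boundary set $\{|x|>b\}$ in the half-plane $y>0$. Then $\omega_b(0,y)=\frac2\pi\arctan(y/b)$, and $\omega_b=\frac12$ on the semicircle of radius $b$.

**Acting at once.** We first show, by a no-programming argument in the spirit of [15], that any nontrivial gate forces a small survival amplitude.

Define the clock vector $\beta_t=d^{-1}\operatorname{Tr}_e[U^\dagger J_t]$. The error relative to $U$ is $1-\|\beta_t\|^2$, and
$$\|J_t-U\otimes\beta_t\|_{\rm HS}^2=d\,(1-\|\beta_t\|^2).$$
So for $t\ge\tau$, $J_t$ is within $\Delta=\sqrt{d\lambda}$ of $U\otimes\beta_t$ in operator norm. For such $t$, consider
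$$K(t)=J_0^\dagger J_t=J_\tau^\dagger J_{\tau+t}.$$
The first product is within $\Delta$ of $\langle\chi|\beta_t\rangle U$. The second is within $2\Delta$ of a multiple of the identity. Hence
$$|\langle\chi|\beta_t\rangle|\,\min_{z\in\mathbb C}\|U-z\|\le3\Delta,$$
and $\|K(t)\|^2\le C\lambda$, where $C$ depends only on $U$.

The last step is the bound of [9]. For a unit vector $\psi$, the function $f(t)=\langle\psi|K(t)|\psi\rangle$ is holomorphic and bounded by $1$ in the lower half-plane. Since $|f(-t)|=|f(t)|$ for real $t$, we have $|f|^2\le C\lambda$ for $|t|\ge\tau$. Jensen's inequality and the maximum principle give
$$-2yE\le\ln|f(-iy)|^2\le\frac2\pi\arctan(y/\tau)\,\ln(C\lambda).$$
Dividing by $y$ and letting $y\to0$ yields $\tau E\ge(L-\ln C)/\pi$.

**Acting after a delay.** Choose units with $\tau=2$, and put $R=L^{2/7}$ and $\delta=1/R$. Start the engine in a maximally entangled state $\Omega$ with a reference system. Let $\Psi$ be the total state evolved under $G$ to time $t_1+1$, and define
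$$\Psi(x,y)=e^{-(ix+y)G}\Psi,\qquad y\ge0 .$$
Its squared norm $N(y)$ is independent of $x$, and $e^{-2yE}\le N(y)\le1$.

Let $Q_0=1-|\Omega\rangle\langle\Omega|$ and $Q_1=UQ_0U^\dagger$. Then $Q_0+Q_1\ge\kappa$, where now $\kappa=1-|\operatorname{Tr}U|/d>0$. Define
$$h(x,y)=\|Q_0\Psi(x,y)\|^2+\|Q_1\Psi(-x,y)\|^2 .$$
The first vector is holomorphic in $x-iy$, and so is the complex conjugate of the second. Thus $\ln h$ is subharmonic. Moreover, $h$ is continuous up to $y=0$, and
$$h(0,y)\ge\kappa N(y),\qquad h(x,y)\le2N(y),\qquad h(x,0)\le2\lambda\quad(-R\le x\le-1). \tag{5}$$
The last inequality uses both error conditions and $t_1\ge R$.

So far $h$ is small on only one side of the origin. The first two inequalities in (5) let us join it to its mirror image, which gains the factor of two. Put $k=\ln(4/\kappa)$ and
$$v_1(x,y)=\ln h(x,y)-kx/\delta,\qquad v_2(x,y)=v_1(\delta-x,y).$$
On the line $x=0$, (5) gives $v_1\ge\ln(\kappa N)>\ln(\kappa N/2)\ge v_2$. By symmetry, $v_2>v_1$ on the line $x=\delta$. Define
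$$v=\begin{cases}v_1,&x\le0,\\ \max(v_1,v_2),&0\le x\le\delta,\\ v_2,&x\ge\delta.\end{cases}$$
By continuity, $v=v_1$ near the first line and $v=v_2$ near the second. So $v$ is subharmonic.

On the half-disc of radius $R$ about the origin, $v\le A:=\ln2+kR/\delta$. On the boundary segments $1+\delta\le|x|\le R$, $y=0$, we have $v\le A-L$ by (5). Hence
$$v\le A-L\,(\omega_{1+\delta}-2\omega_R)$$
on the boundary of the half-disc, apart from four points, and therefore inside it. At the point $(0,y)$ this gives
$$\ln\kappa-2yE\le A-\frac{2L}{\pi}\Big[\arctan\frac{y}{1+\delta}-2\arctan\frac yR\Big].$$
Take $y=L^{-1/7}$. The bracket equals $y\,(1-O(L^{-2/7}))$, and $A/y=O(L^{5/7})$. Thus $E\ge L/\pi-O(L^{5/7})$. Since $\tau=2$, this is the second lower bound of Theorem 2. ∎

## A Localized Packet

The switch combines an efficient but approximate clock with a small admixture of a second clock that cancels its error. Both are made of particles on a line with Hamiltonian $|P|$, whose positive-momentum states move rigidly to the right at unit speed. We construct the efficient clock first.

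**Lemma 2.** *Let $\nu$ be large and put $\ell=e^{-2\pi\nu}$. There is a unit vector $\phi$ supported in $[-1,1]$ whose normalized positive-momentum part $\phi^+$ satisfies*
$$\|\phi^+-\phi\|\le2\sqrt\ell,\qquad |\langle\phi^+|\phi^+_t\rangle|\le2\ell\quad(|t|\ge2),$$
$$\langle\phi^+|P|\phi^+\rangle\le2\nu+O(\sqrt\nu),\qquad \|P^k\phi^+\|=O(\nu^{k+1})\quad(k\le4).$$

*Proof.* Let $n=\lceil\sqrt\nu\rceil$. Using the principal branch, define
$$\varphi(x)=\Big(\frac{1+x}{1-x}\Big)^{i\nu}\frac{(1-x^2)^n}{(x+i)^{2n+1}} .$$
The first factor is the arctangent profile that [10] uses for a survival amplitude. Here it enters a wave function.

In the upper half-plane, $\varphi$ is a bounded holomorphic function divided by $x+i$. It is therefore in the Hardy space $H^2$ and has only positive momenta. On the real axis the first factor has modulus $1$ for $|x|<1$ and $e^{-\pi\nu}$ for $|x|>1$. With $x=\tan(\theta/2)$,
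$$|\varphi|^2dx=\tfrac12\cos^{2n}\theta\,d\theta\times\begin{cases}1,&|\theta|<\pi/2,\\ \ell,&\pi/2<|\theta|<\pi.\end{cases}$$
The squared norm of $\varphi$ outside $[-1,1]$ is thus exactly $\ell$ times the squared norm inside.

Let $\phi$ be the normalized inside part, and let $\phi_-$ be its unnormalized negative-momentum component. The negative-momentum components of the inside and outside parts cancel, so $\|\phi_-\|^2\le\ell$. This gives the first bound.

For $|t|\ge2$ we have $\langle\phi|e^{-iPt}|\phi\rangle=0$. The contributions of positive and negative momenta then cancel, so $|\langle\phi^+|\phi^+_t\rangle|\le\ell/(1-\ell)\le2\ell$.

On $(-1,1)$ we can write $\varphi=(1+x)^{n+i\nu}(1-x)^{n-i\nu}(x+i)^{-2n-1}$. For $k\le4<n$, its $k$th derivative is $O(\nu^k)$ and vanishes at $\pm1$. Its squared norm on this interval is of order $n^{-1/2}$. Hence $\|P^k\phi\|=O(\nu^{k+1})$, and the same holds for $\phi^+$.

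The mean momentum of $\phi$ is the average of the derivative of its phase, which is
$$\frac{2\nu}{1-x^2}+\frac{2n+1}{1+x^2}\le\nu\,(1+\sec^2\theta)+2n+1 .$$
The average of $\sec^2\theta$ with weight $\cos^{2n}\theta$ is $2n/(2n-1)$. So $\langle\phi|P|\phi\rangle\le2\nu+O(\sqrt\nu)$. Removing $\phi_-$ adds at most $\sqrt\ell\,\|P\phi\|$, and normalizing multiplies the result by at most $1/(1-\ell)$. ∎

## Exact Readout

The second clock reproduces any smooth signal exactly.

**Lemma 3.** *For each $\Lambda>0$ there is a state $\xi$ of mean energy $\Lambda/2$, on a particle and a register with zero Hamiltonian, with the following property. Let $q:\mathbb R\to[0,1]$ have three bounded continuous derivatives, and put $M=\sup|q''|$. Then there is a bounded Lipschitz function $\tilde q$ with*
$$\langle\xi_t|\tilde q(X)|\xi_t\rangle=q(t)\ \text{ for all }t,\qquad |\tilde q-q|\le\frac{2\sqrt M}{\Lambda}+\frac{M}{\Lambda^2}.$$
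*The map $q\mapsto\tilde q$ is linear and fixes constants.*

*Proof.* Let $y>0$ be the register's coordinate, and take
$$\xi(x,y)=\Lambda\sqrt y\,e^{-\Lambda y/2}\;\frac{\sqrt{y/\pi}}{x+iy}.$$
The register has density $\Lambda^2ye^{-\Lambda y}$. Given $y$, the particle has momentum density $2ye^{-2yp}$ on $p>0$, with mean $1/2y$. Averaging over $y$ gives energy $\Lambda/2$. The conditional position density is the Poisson kernel $C_y(x)=y/[\pi(x^2+y^2)]$.

Define
$$\mathcal Dq(x)=\frac1\pi\int_0^\infty\frac{2q(x)-q(x+z)-q(x-z)}{z^2}\,dz,\qquad \tilde q=q+\frac{2\,\mathcal Dq}{\Lambda}-\frac{q''}{\Lambda^2}.$$
The numerator has modulus at most $\min(2,Mz^2)$, so $|\mathcal Dq|\le2\sqrt{2M}/\pi\le\sqrt M$. The same type of estimate applied to $q'$ shows that $\tilde q$ is Lipschitz.

Fix $t$ and put $Q(y)=(C_y*q)(t)$. The quotient $(C_y*q-q)/y$ tends uniformly to $-\mathcal Dq$ as $y\to0$. The semigroup property of $C_y$ then gives $Q'=-(C_y*\mathcal Dq)(t)$, and harmonicity gives $Q''=-(C_y*q'')(t)$. Therefore
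$$\langle\xi_t|\tilde q(X)|\xi_t\rangle=\int_0^\infty ye^{-\Lambda y}\big(\Lambda^2Q-2\Lambda Q'+Q''\big)\,dy=\int_0^\infty y\,\big(e^{-\Lambda y}Q\big)''\,dy .$$
Integrating by parts leaves $Q(0)=q(t)$. ∎

## The Switch

We now prove Lemma 1. Put $\delta=L^{-1/2}$ and choose units with $\tau=2+3\delta$. We first construct measurement operators with the required statistics, and then turn them into a pointer.

**Main branch.** Take a particle in the state $\phi^+$, and let $Z=1-|\phi^+\rangle\langle\phi^+|$. For a Lipschitz function $\vartheta$, assign outcome $1$ to the operator $\sin\vartheta(X)\,Z$. Assign outcome $0$ to $\cos\vartheta(X)\,Z$ and to $1-Z$. Outcome $1$ has probability
$$g(t)=\|\sin\vartheta(X)\,Z\phi_t^+\|^2 .$$

For general $t_1$, choose $\nu$ so that $\ell=\eta/L$. Let $\vartheta$ rise from $0$ to $\pi/2$ on the interval $[t_1+1+\delta,\ t_1+1+2\delta]$ and be constant on either side. The translate $\phi(x-t)$ lies to the left of this interval for $t\le t_1+\delta$, and to its right for $t\ge t_1+\tau-\delta$.

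Now $Z\phi_t^+=\phi_t^+-\langle\phi^+|\phi^+_t\rangle\phi^+$. Lemma 2 gives $g\le(4\sqrt\ell)^2$ in the first time range, and $1-g\le4\ell^2+(2\sqrt\ell+2\ell)^2$ in the second. Thus
$$g\le20\,\eta/L\quad(t\le t_1+\delta),\qquad 1-g\le20\,\eta/L\quad(t\ge t_1+\tau-\delta). \tag{6}$$

For the better bound at $t_1=0$, take $\vartheta\equiv\pi/2$ and $\ell^2=\eta/L$ instead. Then $1-g=|\langle\phi^+|\phi^+_t\rangle|^2$, and the second inequality of (6) holds. The first is not needed in this case.

Since $Z\phi^+=0$, we also have
$$\frac{g(t)}{t^2}=\Big\|\int_0^1\sin\vartheta(X)\,ZP\phi^+_{zt}\,dz\Big\|^2 .$$
By Lemma 2, the functions $g$ and $g/t^2$ and their first three derivatives are therefore bounded by $L^{O(1)}$.

**Correcting branch.** Put $\Lambda=\eta^{-3/4}$. Take the clock of Lemma 3 together with a further particle, in a state $\zeta$ with momentum density $\Lambda^{-1}e^{-p/\Lambda}$ on $p>0$. This particle has energy $\Lambda$ and survival probability
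$$a(t)=\frac1{1+\Lambda^2t^2}.$$
For a curve $q(t)$ of probability vectors to be chosen below, assign outcome $0$ to $|\zeta\rangle\langle\zeta|\otimes1$, and outcome $j$ to $(1-|\zeta\rangle\langle\zeta|)\otimes\sqrt{\tilde q_j(X)}$.

The full clock is the direct sum of the two branches, in the state
$$\sqrt{1-\eta}\;\phi^+\ \oplus\ \sqrt\eta\;\zeta\otimes\xi .$$
Each measurement operator is extended by zero on the other branch. Since $\sum_j\tilde q_j=1$, these operators form a measurement provided every $\tilde q_j\ge0$. Its statistics are
$$p=(1-\eta)\big[\mathbf e_0+g\,(\mathbf e_1-\mathbf e_0)\big]+\eta\big[a\,\mathbf e_0+(1-a)\,q\big]. \tag{7}$$
In particular, $p(0)=\mathbf e_0$.

**Cancelling the error.** Define
$$q^-=r^--\frac{1-\eta}{\eta}\,\frac{g}{1-a}\,(\mathbf e_1-\mathbf e_0)$$
for $t\le t_1+\delta$, and
$$q^+=r^++\frac{a}{1-a}\,(r^+-\mathbf e_0)+\frac{1-\eta}{\eta}\,\frac{1-g}{1-a}\,(\mathbf e_1-\mathbf e_0)$$
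for $t\ge t_1+\tau-\delta$. Substituting $q^-$ in (7) gives $p=\mathbf e_0+\eta(1-a)(r^--\mathbf e_0)$. Substituting $q^+$ gives $p=(1-\eta)\mathbf e_1+\eta r^+$. These are the values required by items 1 and 2.

The entries of each $q^\pm$ sum to one. Using $1/(1-a)=1+(\Lambda t)^{-2}$, together with (6) and the bound on $g/t^2$, we find
$$|q^\pm-r^\pm|\le O(1/L)+L^{O(1)}\eta^{1/2}$$
on the respective domains. The first three derivatives of $q^\pm$ are bounded by $L^{O(1)}/\eta$.

Join the two curves using smooth cutoffs $\theta_\pm$ with values in $[0,1]$ and $k$th derivatives $O(\delta^{-k})$. Let $\theta_-$ fall from $1$ to $0$ on $[t_1,t_1+\delta]$, and let $\theta_+$ rise from $0$ to $1$ on $[t_1+\tau-\delta,t_1+\tau]$. Set
$$q=\theta_-q^-+\theta_+q^++(1-\theta_--\theta_+)\,r^+ .$$
In the variant for $t_1=0$, take $\theta_-\equiv0$.

For small $\eta$, every $q_j$ is at least $\gamma/2$, and $M\le L^{O(1)}/\eta$. Lemma 3 gives $|\tilde q_j-q_j|\le L^{O(1)}\eta^{1/4}$. Hence $\tilde q_j\ge\gamma/4$, so the measurement is valid and each $\sqrt{\tilde q_j}$ is Lipschitz.

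**Energy.** The correcting branch contributes only $\frac32\eta\Lambda=\frac32\eta^{1/4}$ to the mean energy. By Lemma 2,
$$\tau E\le(2+3\delta)\big(2\nu+O(\sqrt\nu)\big)=4\nu+O(\sqrt L).$$
In general $\nu=(L+\ln L)/2\pi$, and in the variant for $t_1=0$ it is half as large. This proves item 3. None of the estimates depends on $t_1$.

**The pointer.** Call the measurement operators $A_1,\dots,A_n$. They are built from projectors onto vectors in the domain of $|P|$ and from bounded Lipschitz functions of $X$. Calderón's theorem [16] states that $[\,|P|,b(X)]$ is bounded for Lipschitz $b$. Every $A_i$ is therefore regular.

Add a register with zero Hamiltonian and basis $|0\rangle,\dots,|n\rangle$, initially in $|0\rangle$. Put
$$Y=\sum_{i=1}^nA_i\otimes|i\rangle\langle0|,\qquad \mathcal R=Y+Y^\dagger+1-Y^\dagger Y-YY^\dagger .$$
Here $Y$ is a partial isometry with orthogonal initial and final spaces, so $\mathcal R$ is a regular self-adjoint unitary. Let $\Pi_j$ be the sum of the projectors $\mathcal R\,(1\otimes|i\rangle\langle i|)\,\mathcal R$ over those $i$ assigned to outcome $j$, with $i=0$ assigned to outcome $0$. These form a regular pointer with the statistics (7). ∎

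The particle states and the two rank-one tests in the general construction do not depend on $t_1$ or $r^\pm$, and the remaining factors are commuting functions of $X$. Multiplying these functions for several choices of $t_1$ and $r^\pm$ gives a joint measurement with the correct marginals. One clock can thus drive any finite number of engines at the same energy $E$, with only the final register growing in size.
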